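\documentclass[leqno,11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,a4,latexsym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\SHorn}{{\rm Horn}_{\rm sp}}
\newcommand{\trace}{{\rm Tr}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\T}{\mathsf{T}}

\begin{document}

\title{An elementary proof of the Horn inequalities\\ for symplectic eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Paradan's description of the symplectic eigenvalues of two positive definite quadratic forms and of their sum. The required forms are written down explicitly, in terms of real symmetric matrices whose eigenvalues have been moved along the hyperbolas $t\mapsto\sqrt{x^2+t^2}$. The proof uses Williamson's normal form and textbook Schubert calculus. It assumes no convexity theorem and no version of the solution of Horn's problem.
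\end{abstract}

\section{Introduction}

Let $J_n=\left(\begin{smallmatrix}0&-1\\ 1&0\end{smallmatrix}\right)$, with blocks of size $n$; throughout, a scalar also stands for that multiple of the identity matrix. A real matrix $g$ is symplectic if $g^\T J_n g=J_n$. Write $\Rbb^n_+$ for the set of non-increasing real $n$-tuples, $\Rbb^n_{++}$ for the subset of those with positive entries, and $\Delta(x)$ for the diagonal matrix with diagonal $x$.

We identify a positive definite quadratic form on $\Rbb^{2n}$ with its symmetric matrix $P$. By Williamson's theorem \cite{Williamson}, there is a unique $\lambda(P)\in\Rbb^n_{++}$ such that
$$
g^\T P g=\Delta(\lambda(P))\oplus\Delta(\lambda(P))
$$
for some symplectic $g$. Its entries are the {\em symplectic eigenvalues} of $P$. The symplectic Horn cone is
$$
\SHorn(n):=\left\{(\lambda(P),\lambda(Q),\lambda(P+Q))\ |\ P,Q \text{ positive definite on } \Rbb^{2n}\right\}.
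$$

\begin{exam}\label{exam}
Let $x,y>0$ and $z\geq x+y$. Choose $t\geq 0$ so that $a=\sqrt{x^2+t^2}$ and $b=\sqrt{y^2+t^2}$ add up to $z$. The forms $(a+t)v_1^2+(a-t)v_2^2$ and $(b-t)v_1^2+(b+t)v_2^2$ have symplectic eigenvalues $x$ and $y$, and their sum is $z(v_1^2+v_2^2)$. Hence $(x,y,z)\in\SHorn(1)$.
\end{exam}

The point of this note is that the same construction works in every dimension. We first recall some earlier work.
\begin{itemize}
\item A. Weinstein \cite{Weinstein} proved that, for fixed $\lambda(P)$ and $\lambda(Q)$, the values of $\lambda(P+Q)$ form a closed, convex, locally polyhedral set.
\item Symplectic versions of the Ky Fan, Lidskii and Weyl inequalities are due respectively to T. Hiroshima \cite{Hiroshima}, to T. Jain and H. Mishra \cite{Jain-Mishra}, and to R. Bhatia and T. Jain \cite{Bhatia-Jain}.
\item P.-E. Paradan \cite{Paradan} determined $\SHorn(n)$ completely. His result is Theorem \ref{theo:main} below.
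\end{itemize}

Let $\s(A)\in\Rbb^n_+$ be the spectrum of a Hermitian matrix $A$. For a subset $I=\{i_1<\cdots<i_r\}$ of $\{1,\ldots,n\}$, put $|x|_I=\sum_{i\in I}x_i$, and let $\mu(I)$ be the partition $(n-r+a-i_a)_{1\leq a\leq r}$. The sum of all entries of $x$ is $|x|$. For three subsets $I,J,K$ of cardinality $r$, the Littlewood-Richardson coefficient $c_{IJ}^K$ is the multiplicity of the irreducible $GL_r(\Cbb)$-module $V_{\mu(K)}$ in $V_{\mu(I)}\otimes V_{\mu(J)}$.

We denote by $\Hcal(n)$ the set of $(x,y,z)\in(\Rbb^n_+)^3$ such that
\begin{enumerate}
\item $|x|+|y|\leq |z|$,
\item $|x|_I+|y|_J\leq |z|_K$ whenever $I,J,K$ have cardinality $r<n$ and $c_{IJ}^K=1$.
\end{enumerate}
With equality in the first condition, these relations characterize the triples $(\s(A),\s(B),\s(A+B))$, by the theorems of A. Klyachko \cite{Klyachko} and P. Belkale \cite{Belkale}. As they stand, they characterize the triples $(\s(A),\s(B),\s(C))$ with $C-A-B$ positive semidefinite, by the work of S. Friedland \cite{Friedland} and W. Fulton \cite{Fulton-majorized}.

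\begin{theo}[\cite{Paradan}]\label{theo:main}
For every $n\geq 1$, we have $\SHorn(n)=\Hcal(n)\cap(\Rbb^n_{++})^3$.
\end{theo}

The proof in \cite{Paradan} is the only one that we know. It applies Theorem B of \cite{Paradan-JIMJ}, on sums of holomorphic coadjoint orbits, to identify $\SHorn(n)$ with part of the moment polyhedron of a Hamiltonian $U(n)^3$-manifold. It then computes this polyhedron by means of the Friedland-Fulton theorem, which in turn rests on those of Klyachko and Belkale.

We use none of these results. To realize a triple of $\Hcal(n)$, we replace each $x_i$ by $\sqrt{x_i^2+t^2}$, do the same with $y$, and increase $t$ as long as the inequalities hold. At the last value of $t$, either the problem splits into smaller ones, or it is solved by the formula of Example \ref{exam} with real symmetric matrices in place of $a$ and $b$. This is done in Section \ref{sec:symplectic}. The two facts about ordinary eigenvalues that it needs are proved in Section \ref{sec:ordinary}.

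Several ingredients come from earlier work. Deforming the spectra to the boundary of the cone and then splitting into blocks is the method of \cite{Fulton-majorized}, where the deformation is a translation, and of \cite{FFLP}, where it is a dilation. Lemma \ref{lem:easy} is classical. Proposition \ref{prop:closest} is a slight sharpening of the real Friedland-Fulton theorem, and we prove it by a matrix version of the Kirwan-Ness method of minimizing the norm of a moment map \cite{Kirwan,Ness}; see \cite{Vergne-Walter,Paradan-Ressayre} for related derivations of inequalities. Lemma \ref{lem:compression}, with the inertia count that proves it, is due to Mishra \cite{Mishra}, who deduces the Lidskii inequalities from it by the reduction used in Proposition \ref{prop:necessary}. What we have not found elsewhere is the hyperbolic deformation and its use in Lemma \ref{lem:construction} and Proposition \ref{prop:sufficient}, which replace the symplectic geometry of \cite{Paradan,Paradan-JIMJ}.

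\section{The Horn inequalities for ordinary eigenvalues}\label{sec:ordinary}

An orthonormal basis $e=(e_1,\ldots,e_n)$ of $\Cbb^n$ and a subset $I=\{i_1<\cdots<i_r\}$ define a Schubert variety in the Grassmannian of $r$-planes:
$$
\Sigma_I(e):=\left\{W\ |\ \dim\left(W\cap\langle e_1,\ldots,e_{i_a}\rangle\right)\geq a \ \text{ for } 1\leq a\leq r\right\}.
$$
Put $K^\vee=\{n+1-k\ |\ k\in K\}$. We need two standard facts (see \cite[\S 9.4]{Fulton-book} and \cite[\S 4]{Fulton-survey}).
\begin{itemize}
\item[(S1)] For any bases $e^1,e^2,e^3$, the intersection number of $\Sigma_I(e^1)$, $\Sigma_J(e^2)$ and $\Sigma_{K^\vee}(e^3)$ is $c_{IJ}^K$. In particular they meet if $c_{IJ}^K\neq 0$. If they meet in a single point, at which they are smooth with linearly independent normal spaces, then $c_{IJ}^K=1$.
\item[(S2)] The plane $V=\langle e_i,\ i\in I\rangle$ lies in the open cell of $\Sigma_I(e)$. Inside ${\rm Hom}(V,V^\perp)$, the tangent space of this cell is spanned by the matrices $E_{ji}:=e_je_i^*$ with $i\in I$, $j\notin I$, $j<i$. The normal space, that is, its orthogonal complement, is therefore spanned by the $E_{ji}$ with $i\in I$, $j\notin I$, $j>i$.
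\end{itemize}

For a Hermitian matrix $M$, let $\trace_W(M)=\sum_a w_a^*Mw_a$, where $(w_a)$ is any orthonormal basis of $W$. Suppose that $e$ is an eigenbasis of $M$, ordered as in $\s(M)$, and that $W\in\Sigma_I(e)$. We can choose the $w_a$ one after another with $w_a\in\langle e_1,\ldots,e_{i_a}\rangle$, so $\trace_W(M)\geq|\s(M)|_I$. This is the Hersch-Zwahlen inequality \cite[Proposition 1]{Fulton-survey}. Adding these inequalities for $A$, $B$ and $-C$, with ordered eigenbases $e^1,e^2,e^3$, we get
\begin{equation}\label{eq:HZ}
\trace_W(A+B-C)\geq|\s(A)|_I+|\s(B)|_J-|\s(C)|_K
\end{equation}
for every $W\in\Sigma_I(e^1)\cap\Sigma_J(e^2)\cap\Sigma_{K^\vee}(e^3)$.

From now on, inequalities between $n$-tuples are meant entry by entry.

\begin{lem}\label{lem:easy}
Let $A,B$ be Hermitian, and let $x,y\in\Rbb^n_+$ satisfy $x\leq\s(A)$ and $y\leq\s(B)$. Then $(x,y,\s(A+B))\in\Hcal(n)$.
\end{lem}

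{\em Proof:} The first condition follows by taking traces. For the second, apply (\ref{eq:HZ}) with $C=A+B$; a plane $W$ exists by (S1). $\Box$

\begin{prop}\label{prop:closest}
If $(x,y,z)\in\Hcal(n)$, there are real symmetric matrices $A,B,C$ with spectra $x,y,z$ such that $C-A-B$ is positive semidefinite and commutes with $A$, $B$ and $C$.
\end{prop}

{\em Proof:} The real symmetric triples $(A,B,C)$ with spectra $x,y,z$ form a compact set. Choose one that minimizes $\trace(H^2)$, where $H=A+B-C$, and write $(M_1,M_2,M_3)=(A,B,-C)$. For any real skew-symmetric $X_1,X_2,X_3$, the function
$$
f(u)=\tfrac12\trace\Big(\big(\textstyle\sum_k \exp(uX_k)M_k\exp(-uX_k)\big)^2\Big)
$$
has a minimum at $u=0$. We have $f'(0)=\sum_k\trace(X_k[M_k,H])$, and each $[M_k,H]$ is skew-symmetric, so $H$ commutes with each $M_k$. The condition $f''(0)\geq0$ reads
\begin{equation}\label{eq:hessian}
\sum_k\trace\big([X_k,H]\,[X_k,M_k]\big)\leq\trace\Big(\big(\textstyle\sum_k[X_k,M_k]\big)^2\Big).
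\end{equation}

Suppose that the largest eigenvalue $h$ of $H$ is positive. Let $V\subset\Cbb^n$ be its eigenspace and $r=\dim V$. Since $\trace(H)=|x|+|y|-|z|\leq 0$, we have $r<n$. For each $k$, take a real orthonormal basis $e^k$ of common eigenvectors of $M_k$ and $H$. Order it by decreasing eigenvalue of $M_k$, putting the vectors of $V$ last in case of a tie. Let $I_k$ be the set of positions of the vectors of $V$, and define $I,J,K$ by $(I,J,K^\vee)=(I_1,I_2,I_3)$. Then
$$
|x|_I+|y|_J-|z|_K=\trace_V(H)=rh>0.
$$
This contradicts $(x,y,z)\in\Hcal(n)$ once we know that $c_{IJ}^K=1$. The three varieties $\Sigma_{I_k}(e^k)$ contain $V$ as a smooth point, so by (S1) there are two things to check.

\smallskip

{\em They meet only at $V$.} If $W$ lies in all three, (\ref{eq:HZ}) gives $\trace_W(h-H)\leq0$. As $h-H$ is positive semidefinite with kernel $V$, this forces $W=V$.

\smallskip

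{\em Their normal spaces at $V$ are independent.} These spaces are spanned by real matrices, so it is enough to consider a relation $Y_1+Y_2+Y_3=0$ between real normal vectors. Fix $k$, and let $m_i$ and $h_i$ be the eigenvalues of $M_k$ and $H$ on $e^k_i$. By (S2), $Y_k=\sum\eta_{ji}E_{ji}$, where the sum runs over $i\in I_k$, $j\notin I_k$, $j>i$. For these pairs $h_i>h_j$, and $m_i>m_j$ by our rule for ties. Put
$$
X_k=\sum\frac{\eta_{ji}}{m_i-m_j}\,(E_{ji}-E_{ij}).
$$
Then
$$
[X_k,M_k]=Y_k+Y_k^\T\qquad\text{and}\qquad
\trace\big([X_k,H]\,[X_k,M_k]\big)=2\sum\frac{h_i-h_j}{m_i-m_j}\,\eta_{ji}^2 .
$$
The right side of (\ref{eq:hessian}) is therefore zero, while the left side is positive unless $Y_1=Y_2=Y_3=0$.

\smallskip

This contradiction shows that $-H=C-A-B$ is positive semidefinite. $\Box$

\begin{rem}
A reader who grants the Friedland-Fulton theorem, in the real form of \cite[Theorem 3]{Fulton-majorized}, may replace this proof by the following. That theorem gives a real triple with $H$ negative semidefinite. Hence, for $N\geq 1$, a triple minimizing $\trace(\exp NH)$ has $\s_1(H)\leq(\log n)/N$. The first derivative shows that $\exp NH$, and so $H$, commutes with $A,B,C$. Take a limit point as $N\to\infty$.
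\end{rem}

\section{From ordinary to symplectic eigenvalues}\label{sec:symplectic}

We begin with the necessity of the inequalities. Let $U$ be the $2n\times n$ matrix $\frac{1}{\sqrt2}\left(\begin{smallmatrix}1\\ \im\end{smallmatrix}\right)$. It satisfies $U^*(\im J_n)U=1$ and $U^*(\Delta(z)\oplus\Delta(z))U=\Delta(z)$.

\begin{lem}[\cite{Mishra}]\label{lem:compression}
If $P$ is positive definite on $\Rbb^{2n}$, then $\lambda(P)\leq\s(U^*PU)$.
\end{lem}

{\em Proof:} Fix $k$ and put $c=\lambda_k(P)$. By Williamson's theorem, the Hermitian matrix $P-\im cJ_n$ is congruent to $(\Delta(\lambda(P))\oplus\Delta(\lambda(P)))-\im cJ_n$, whose eigenvalues are the numbers $\lambda_j(P)\pm c$. So it has at most $n-k$ negative eigenvalues. The same is then true of its compression $U^*PU-c$, which means that $\s_k(U^*PU)\geq c$. $\Box$

\begin{prop}\label{prop:necessary}
The cone $\SHorn(n)$ is contained in $\Hcal(n)$.
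\end{prop}

{\em Proof:} Let $(x,y,z)=(\lambda(P),\lambda(Q),\lambda(P+Q))$. After a symplectic change of basis, $P+Q=\Delta(z)\oplus\Delta(z)$. The Hermitian matrices $A=U^*PU$ and $B=U^*QU$ then have sum $\Delta(z)$. Lemma \ref{lem:compression} gives $x\leq\s(A)$ and $y\leq\s(B)$, and Lemma \ref{lem:easy} applies. $\Box$

\medskip

We turn to the converse. For $x\in\Rbb^n_{++}$ and $t\geq0$, define
$$
x(t):=\Big(\sqrt{x_1^2+t^2},\ldots,\sqrt{x_n^2+t^2}\Big)\in\Rbb^n_{++}.
$$

\begin{lem}\label{lem:construction}
Let $x,y\in\Rbb^n_{++}$ and $t\geq 0$. If $A$ and $B$ are real symmetric matrices with spectra $x(t)$ and $y(t)$, then $(x,y,\s(A+B))\in\SHorn(n)$.
\end{lem}

{\em Proof:} Consider the identity
$$
\begin{pmatrix}A+t&0\\0&A-t\end{pmatrix}+\begin{pmatrix}B-t&0\\0&B+t\end{pmatrix}=\begin{pmatrix}A+B&0\\0&A+B\end{pmatrix}.
$$
Each of the three matrices has the shape $(M+\tau)\oplus(M-\tau)$, where $M$ is real symmetric with eigenvalues $m_j>|\tau|$. Diagonalize $M$ by an orthogonal matrix $R$. The symplectic matrix $R\oplus R$ brings the quadratic form to $\sum_j\big((m_j+\tau)v_j^2+(m_j-\tau)v_{j+n}^2\big)$. Rescaling $v_j$ and $v_{j+n}$ by inverse factors, we see that its symplectic eigenvalues are the numbers $\sqrt{m_j^2-\tau^2}$. For our three matrices, this gives $x$, $y$ and $\s(A+B)$. $\Box$

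\begin{prop}\label{prop:sufficient}
Every $(x,y,z)\in\Hcal(n)\cap(\Rbb^n_{++})^3$ belongs to $\SHorn(n)$.
\end{prop}

{\em Proof:} We use induction on $n$. The set of $t\geq0$ such that $(x(t),y(t),z)\in\Hcal(n)$ is closed, contains $0$, and is bounded because $2nt\leq|z|$ on it. Let $t$ be its largest element. Proposition \ref{prop:closest} provides real symmetric matrices $A,B,C$ with spectra $x(t),y(t),z$ such that $D=C-A-B$ is positive semidefinite and commutes with all three.

Suppose first that $D$ is a scalar $2d\geq 0$, as is always the case when $n=1$. Then $C=(A+d)+(B+d)$. The triangle inequality gives $x(t+d)\leq\s(A+d)$ and $y(t+d)\leq\s(B+d)$, so $(x(t+d),y(t+d),z)\in\Hcal(n)$ by Lemma \ref{lem:easy}. Since $t$ is maximal, $d=0$. Thus $C=A+B$, and Lemma \ref{lem:construction} shows that $(x,y,z)\in\SHorn(n)$.

Suppose now that $D$ is not a scalar. The matrices $A,B,C$ are block diagonal with respect to the eigenspaces of $D$. This distributes the entries of $x,y,z$ into triples $(x',y',z')\in(\Rbb^{n'}_{++})^3$ with $n'<n$, one for each eigenvalue $d'\geq0$ of $D$, such that the corresponding blocks $A',B',C'$ have spectra $x'(t),y'(t),z'$. We have
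$$
C'=(A'+d')+B',\qquad x'\leq\s(A'+d'),\qquad y'\leq\s(B'),
$$
so $(x',y',z')\in\Hcal(n')$ by Lemma \ref{lem:easy}. By induction, each of these triples is realized by a pair of positive definite forms on the symplectic space $\Rbb^{2n'}$. The direct sum of these pairs realizes $(x,y,z)$. $\Box$

\medskip

Propositions \ref{prop:necessary} and \ref{prop:sufficient} are the two inclusions of Theorem \ref{theo:main}.

\end{document}
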